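\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\mad}{mad}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}

\title{Planar graphs with maximum degree $\Delta\geq 218$\\
are incidence $(\Delta+2)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brualdi and Quinn Massey conjectured in 1993 that every graph of maximum
degree $\Delta$ has an \emph{incidence coloring} with $\Delta+2$ colors.
This fails in general (Guiduli (1997)), but the planar case has remained
open, and the best bound known for large $\Delta$ is $\Delta+5$ (Yang
(2012)). We prove the conjecture for planar graphs with $\Delta\geq 218$.
The number of colors is optimal. The proof extends to graphs of large
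maximum degree on any fixed surface. We also show that
$\Delta+O(\log m)$ colors suffice for all graphs of maximum average
degree at most $m$. The previous additive term was linear in $m$, and the
logarithm cannot be improved.
\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or parallel edges, unless we call
them multigraphs. An \emph{incidence} of a graph $G$ is an ordered pair
$(v,u)$ of adjacent vertices. We say that it \emph{leaves} $v$ and
\emph{enters} $u$. An \emph{incidence coloring} assigns colors to the
incidences in such a way that, at every vertex $v$,
\begin{itemize}
\item the incidences leaving $v$ have distinct colors, and
\item none of these colors appears on an incidence entering $v$.
\end{itemize}
The least possible number of colors is denoted $\chi_i(G)$. This is a
coloring problem at distance two: it amounts to a strong edge coloring of
the graph obtained by subdividing every edge of $G$ once.

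If $G$ has maximum degree $\Delta\geq1$, then $\chi_i(G)\geq\Delta+1$.
One more color may be needed. Suppose that $K_{2,\Delta}$, with
$\Delta\geq2$, is colored with $\Delta+1$ colors, and let $\{a,b\}$ be a
side of size two. All incidences entering $a$ have one color $\alpha$,
and all those entering $b$ have one color $\beta\neq\alpha$. Some
incidence $(a,w)$ is then colored $\beta$, and it conflicts with $(w,b)$.
Brualdi and Quinn Massey, who introduced the notion, proposed that this is
the worst case.

\begin{conjecture}[Brualdi and Quinn Massey~\cite{bm93}]\label{conj}
Every graph $G$ satisfies $\chi_i(G)\leq\Delta(G)+2$.
\end{conjecture}

Guiduli~\cite{g97}, building on work of Algor and Alon~\cite{aa89}, showed
that Paley graphs need $\Delta+\Omega(\log\Delta)$ colors. He also proved
an upper bound of the same form.

\begin{theorem}[Guiduli~\cite{g97}]\label{thm:guiduli}
Every graph $G$ of maximum degree $\Delta\geq1$ satisfies
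$\chi_i(G)\leq\Delta+20\log\Delta+84$.
\end{theorem}

Since then, the question has been which sparse graphs satisfy
Conjecture~\ref{conj}. It holds for subcubic graphs~\cite{m05} and for
$K_4$-minor-free graphs~\cite{hsz04}. For planar graphs it has remained
open; see~\cite{kmmss20} for a discussion. Hosseini Dolama, Sopena and
Zhu~\cite{hsz04} proved that $\Delta+7$ colors suffice for them, and the
best bound we know of is the following.

\begin{theorem}[Yang~\cite{y12}]\label{thm:yang}
Every planar graph $G$ with $\Delta(G)\geq7$ satisfies
$\chi_i(G)\leq\Delta(G)+5$.
\end{theorem}

We settle the planar case of the conjecture for all but finitely many
values of $\Delta$.

\begin{theorem}\label{thm:planar}
Every planar graph $G$ with $\Delta(G)\geq218$ satisfies
$\chi_i(G)\leq\Delta(G)+2$.
\end{theorem}

The bound is attained by $K_{2,\Delta}$. If we do not ask for an explicit
threshold, planarity can be relaxed. The next theorem covers, in
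particular, the graphs that embed in any fixed surface.

\begin{theorem}\label{thm:minor}
For every $t$ there is an integer $\Delta_t$ such that every
$K_{3,t}$-minor-free graph $G$ with $\Delta(G)\geq\Delta_t$ satisfies
$\chi_i(G)\leq\Delta(G)+2$.
\end{theorem}

A wider notion of sparseness is given by $\mad(G)$, the largest average
degree of a subgraph of $G$. It is known that $m$-degenerate graphs need
at most $\Delta+2m-1$ colors~\cite{hsz04}. Bonamy, Hocquard, Kerdjoudj and
Raspaud~\cite{bhkr17} obtained $\Delta+m-1$ colors when $\mad(G)<m$, for
an integer $m\geq4$, and $\Delta$ is large enough. We find the right order
of the additive term.

\begin{theorem}\label{thm:mad}
\begin{enumerate}
\item[(a)] There is a constant $C$ such that, for every integer $m\geq2$,
every graph $G$ with $\mad(G)\leq m$ satisfies
$\chi_i(G)\leq\Delta(G)+C\log m$.
\item[(b)] For every $r\geq2$ there are graphs $G$ of arbitrarily large
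maximum degree with $\mad(G)<2^r$ and $\chi_i(G)>\Delta(G)+r/2$.
\end{enumerate}
\end{theorem}

Sections~\ref{sec:method} and~\ref{sec:term} present the approach and the
definitions. Theorem~\ref{thm:planar} is proved in
Sections~\ref{sec:conf} to~\ref{sec:dis}, and Theorems~\ref{thm:minor}
and~\ref{thm:mad} in Section~\ref{sec:other}.

\section{Method}\label{sec:method}

We adapt the global discharging argument that Bonamy, L\'ev\^eque and
Pinlou~\cite{blp14} used for $2$-distance coloring. They single out
\emph{support} vertices, which have small degree but lie next to vertices
of maximum degree, and cannot be recolored one at a time. They uncolor an
arbitrarily large set of them at once and apply the list version of
Brooks' theorem. This forces an auxiliary graph to be very sparse.
Consequently the vertices of large degree can pay for all the support
vertices through a common pot.

Our support vertices have two neighbors of large degree, so they form the
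edges of an auxiliary multigraph. Brooks' theorem splits them into four
classes whose members do not interact. If one class is dense, we orient a
part of it and recolor that part simultaneously. The resulting density
bound feeds the pot. Auxiliary multigraphs of this kind, together with the
contraction of small vertices, appear in the work of Havet, van den
Heuvel, McDiarmid and Reed~\cite{hhmr} and of Amini, Esperet and van den
Heuvel~\cite{aeh} on squares. Global configurations of a similar kind
were used for edge coloring by Borodin, Kostochka and
Woodall~\cite{bkw97}.

The induction needs a stronger statement. Following~\cite{hsz04}, we limit
the number of colors entering each vertex, here to two. The new ingredient
is to view these pairs of colors as the edges of a graph, and to require
that the pairs around each vertex of small degree form a forest. This
condition is preserved when a pair is removed, and also when a pair
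containing a new color is added, \emph{whatever its other color is}. A
vertex of degree $\Delta$ has no choice for its last color, and this
property lets a neighbor absorb it.

\section{Terminology}\label{sec:term}

We write $N(v)$ for the set of neighbors of $v$, and set $d(v)=|N(v)|$ and
$N[v]=N(v)\cup\{v\}$. Fix integers $k\geq\lambda\geq2$. The \emph{colors}
are $1,\dots,k+2$, and the graphs we label have maximum degree at most
$k$. A vertex is \emph{light} if its degree is at most $\lambda$.

A \emph{labeling} gives each vertex $v$ a set $S(v)$ of two colors, its
\emph{label}. A family of labels is \emph{acyclic} if it forms a forest
when each label is regarded as an edge between its two colors. In
particular, the labels of an acyclic family are distinct. For
$X\subseteq N(v)$, a \emph{choice for $v$ on $X$} is an injective map
$c_v$ defined on $X$ such that $c_v(u)\in S(u)\setminus S(v)$ for all
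$u\in X$. A labeling is \emph{good} if
\begin{itemize}
\item[($G_1$)] every vertex $v$ has a choice on $N(v)$, and
\item[($G_2$)] for every light vertex $v$, the labels of the vertices of
$N[v]$ form an acyclic family.
\end{itemize}

Given a good labeling, color each incidence $(v,u)$ with $c_v(u)$. The
colors entering $v$ lie in $S(v)$, while the colors leaving $v$ are
distinct and lie outside $S(v)$. Hence a graph with a good labeling has an
incidence coloring with $k+2$ colors.

At a light vertex, it is enough to check ($G_2$).

\begin{lemma}\label{lem:forest}
If the labels of $N[v]$ form an acyclic family, then $v$ has a choice on
$N(v)$.
\end{lemma}

\begin{proof}
Root every tree of the forest, taking a color of $S(v)$ as the root of the
tree that contains $S(v)$. Assign to each edge its end that is farther
from the root. Distinct edges receive distinct colors. One color of $S(v)$
is a root and the other is assigned to $S(v)$ itself, so no other edge
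receives either of them.
\end{proof}

Let $U$ be a set of light vertices of a graph $G$. A labeling of
$V(G)\setminus U$ is \emph{sound} if
\begin{itemize}
\item every vertex $v$ that is not light has a choice $c_v$ on
$N(v)\setminus U$, and
\item for every light vertex $v$, whether or not it is in $U$, the labels
of $N[v]\setminus U$ form an acyclic family.
\end{itemize}
Here degrees and neighborhoods are those of $G$, and we always fix the
choices $c_v$ along with the labeling. If $v$ is not light, a color is
\emph{free at $v$} when it is neither in $S(v)$ nor in the image of $c_v$.
The number of colors free at $v$ is
\begin{equation}\label{eq:free}
k-d(v)+|N(v)\cap U|.
\end{equation}

A vertex $w$ is \emph{removable} if $d(w)\leq2$, or if it has a neighbor
$u$ with $d(u)+d(w)\leq\lambda+2$. For a light vertex $w$, we let $R(w)$
be the set of vertices other than $w$ that belong to $N[v]$ for some light
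$v\in N[w]$. Finally, a set $U$ of vertices is \emph{scattered} if
$|N[v]\cap U|\leq1$ for every light vertex $v$.

\section{Forbidden Configurations}\label{sec:conf}

Let $\mathcal G$ be a minor-closed class. Suppose that some graph of
$\mathcal G$ with maximum degree at most $k$ has no good labeling, and let
$G$ be such a graph with as few vertices as possible. The first two lemmas
of this section hold for any $\mathcal G$, $k$ and $\lambda$.

\begin{lemma}\label{lem:sound}
If a set $U$ of light vertices of $G$ contains a removable vertex, then
$V(G)\setminus U$ has a sound labeling.
\end{lemma}

\begin{proof}
A sound labeling remains sound when more light vertices are unlabeled. So
we may assume that $U=\{w\}$ with $w$ removable. If $w$ is isolated, we
take a good labeling of $G-w$. Otherwise, let $u$ be a neighbor of $w$,
chosen with $d(u)+d(w)\leq\lambda+2$ if $d(w)\geq3$. Form $G'\in\mathcal G$
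by contracting the edge $uw$ into $u$ and suppressing parallel edges.

No vertex other than $u$ has a larger degree in $G'$ than in $G$. The
degree of $u$ does not increase if $d(w)\leq2$, and it is at most
$\lambda$ in $G'$ otherwise. Thus $\Delta(G')\leq k$, and every light
vertex of $G$ other than $w$ is light in $G'$. By minimality, $G'$ has a
good labeling. As $G-w$ is a subgraph of $G'$, this labeling satisfies the
soundness conditions at every vertex other than $w$.

It remains to see that the labels of $N(w)$ are acyclic. This is clear if
$d(w)=1$. If $d(w)=2$, the two neighbors of $w$ are adjacent in $G'$, so
their labels differ by ($G_1$). If $d(w)\geq3$, then
$N(w)\subseteq N_{G'}[u]$ and $u$ is light in $G'$, so ($G_2$) applies.
\end{proof}

The next lemma is the global reduction. The set of vertices that it
relabels can be arbitrarily large.

\begin{lemma}\label{lem:global}
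Let $r\geq2$ be an integer, and let $U$ be a nonempty scattered set of
light removable vertices of $G$. Suppose that every $w\in U$ satisfies
$|R(w)|\leq r$ and has exactly two neighbors that are not light. Let $B$
be the set of all these neighbors. Then $|U|<2(r-1)|B|$.
\end{lemma}

\begin{proof}
Set $p=2(r-1)$. Let $H$ be the multigraph on $B$ in which each $w\in U$ is
an edge joining its two neighbors in $B$. Suppose that $|U|\geq p|B|$.
Choose an inclusion-minimal nonempty set $B'\subseteq B$ that spans at
least $p|B'|$ edges of $H$, and let $U'$ be the set of these edges.

For every $X\subseteq B'$, the set $B'\setminus X$ spans at most
$p|B'\setminus X|$ edges unless $X$ is empty. Hence at least $p|X|$ edges
of $U'$ have an end in $X$. By Hall's theorem, we can assign to each
vertex of $B'$ a set of $p$ incident edges of $U'$, these sets being
disjoint. Orient each assigned edge towards the vertex to which it is
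assigned, and orient the other edges of $U'$ arbitrarily. Every vertex of
$B'$ now has indegree at least $p$.

Lemma~\ref{lem:sound} gives a sound labeling of $V(G)\setminus U'$. Since
$U'$ is scattered, all vertices of $R(w)$ are labeled when $w\in U'$.
Consider a vertex $a\in B'$. By~\eqref{eq:free}, the number of colors free
at $a$ is at least its outdegree plus its indegree. We extend $c_a$ in two
steps, using distinct free colors.
\begin{enumerate}
\item Go through the edges $w$ whose tail is $a$. For each of them, choose
$c_a(w)$ outside the labels of $R(w)\setminus\{a\}$. As $a\in R(w)$, these
labels contain at most $p$ colors. At least $p+1$ free colors are still
unused, so such a choice exists.
\item Give the edges whose head is $a$ distinct remaining free colors, in
any way.
\end{enumerate}

For each $w\in U'$, with tail $a$ and head $b$, let $S(w)$ be a pair
containing $c_a(w)$ and $c_b(w)$. If these two colors coincide, the second
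color of the pair is arbitrary. Every vertex that is not light now has a
choice on its whole neighborhood.

Let $v$ be a light vertex. The set $N[v]$ contains at most one vertex $w$
of $U'$. If it contains one, then $N[v]\setminus\{w\}\subseteq R(w)$. The
color chosen for $w$ by its tail $a$ is free at $a$ and was chosen in the
first step, so it lies in no label of $R(w)$. Adding $S(w)$ to the labels
of $N[v]\setminus\{w\}$ therefore creates no cycle. By
Lemma~\ref{lem:forest}, we have a good labeling of $G$, which is
impossible.
\end{proof}

From here to the end of Section~\ref{sec:dis}, the class $\mathcal G$
consists of the planar graphs, $\lambda=14$ and $k\geq218$. We consider
two local configurations.
\begin{itemize}
\item[($C_1$)] A vertex $w$ with $d(w)\leq5$ that has at most one neighbor
of degree at least $12$.
\item[($C_2$)] A vertex $w$ with $d(w)\leq4$ that has exactly two
neighbors of degree at least $12$, one of which has degree at most $191$.
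\end{itemize}

\begin{lemma}\label{lem:local}
Neither ($C_1$) nor ($C_2$) occurs in $G$.
\end{lemma}

\begin{proof}
In both configurations, either $d(w)\leq2$ or $w$ has a neighbor of degree
at most $11$. So $w$ is light and removable, and $V(G)\setminus\{w\}$ has
a sound labeling. For each light $v\in N[w]$, the labels of
$N[v]\setminus\{w\}$ form a forest $F_v$ with $d(v)$ edges. Given a color
$\alpha$, call a color $\beta$ \emph{blocked} if $\beta=\alpha$, or if
some $F_v$ contains a path from $\alpha$ to $\beta$. At most
\[
1+\sum_{v\in N[w],\ v\text{ light}}d(v)
\]
colors are blocked. Suppose that $\beta$ is not blocked, and that at every
neighbor of $w$ that is not light, one of $\alpha,\beta$ is free and can
be chosen for $w$. Then setting $S(w)=\{\alpha,\beta\}$ gives a good
labeling of $G$. We find such colors in each configuration.

\begin{claim}
Configuration ($C_1$) does not occur.
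\end{claim}
\begin{proof}
At most one neighbor of $w$ is not light. If there is one,
then~\eqref{eq:free} provides a color $\alpha$ that is free at it.
Otherwise take any $\alpha$. At most $1+5+4\cdot11+14=64<k+2$ colors are
blocked, so a suitable $\beta$ exists.
\end{proof}

\begin{claim}
Configuration ($C_2$) does not occur.
\end{claim}
\begin{proof}
Let $a,b$ be the two neighbors of degree at least $12$, with
$d(b)\leq d(a)$. Then $d(b)\leq191$. Take $\alpha$ free at $a$ if $a$ is
not light, and arbitrary otherwise. If $b$ is light, at most
$1+4+2\cdot11+2\cdot14=55$ colors are blocked, and any other color can
serve as $\beta$. If $b$ is not light, neither is $a$, and at most
$1+4+2\cdot11=27$ colors are blocked. By~\eqref{eq:free}, at least
$k-191+1\geq28$ colors are free at $b$. We take one that is not blocked as
$\beta$.
\end{proof}
This proves the lemma.
\end{proof}

\section{Structure of support vertices}\label{sec:structure}

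Since ($C_1$) does not occur, $G$ has at least four vertices. Add edges to
$G$ to obtain a simple plane triangulation $T$ on the same vertex set. We
use $T$ only for counting. We write $d_T$ and $N_T$ for degrees and
neighborhoods in $T$, while $d$, $N$, $R$ and the word ``light'' still
refer to $G$. Note that $d_T(v)\geq\max\{3,d(v)\}$.

A vertex $v$ is \emph{low} if $d_T(v)\leq5$, \emph{big} if
$d_T(v)\geq12$, and \emph{heavy} if $d(v)\geq192$. Heavy vertices are big.

\begin{lemma}\label{lem:twobig}
Every low vertex $w$ has at least two big neighbors in $T$. If
$d_T(w)\leq4$ and $w$ has exactly two, then both are heavy and both are
adjacent to $w$ in $G$.
\end{lemma}

\begin{proof}
Every vertex of degree at least $12$ in $G$ is big. By the absence of
($C_1$), at least two such vertices are adjacent to $w$ in $G$. If
$d_T(w)\leq4$ and there are exactly two, the absence of ($C_2$) shows that
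they are heavy.
\end{proof}

A \emph{support} vertex is a vertex $w$ whose neighbors in $T$, listed in
cyclic order, are
\begin{itemize}
\item[($S_1$)] $a,u,b$, with $a,b$ big and $u$ low; or
\item[($S_2$)] $a,u,b,u'$, with $a,b$ big and $u,u'$ low.
\end{itemize}
In either case, if $u$ is a low neighbor of $w$ in $T$, then the two faces
containing the edge $wu$ are $wua$ and $wub$.

\begin{lemma}\label{lem:support}
Every support vertex $w$ is light and removable, and satisfies
$|R(w)|\leq8$. It has exactly two neighbors in $G$ that are not light, and
both are heavy.
\end{lemma}

\begin{proof}
The last statement follows from Lemma~\ref{lem:twobig}. We have
$d(w)\leq4$, and if $d(w)\geq3$ then $w$ has a low neighbor in $G$. So $w$
is light and removable. A low neighbor $u$ of $w$ has at most two
neighbors in $T$ besides $w,a,b$. Each of the at most two low neighbors
thus contributes at most three vertices to $R(w)\setminus\{a,b\}$.
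\end{proof}

Let $J$ be the graph whose vertices are the support vertices, two of them
being adjacent when both belong to $N_T[v]$ for some low vertex $v$.

\begin{lemma}\label{lem:brooks}
The support vertices can be partitioned into at most four scattered sets.
\end{lemma}

\begin{proof}
Let $u$ be a low vertex. In the cyclic order around $u$, every support
vertex lies between two big vertices. As $d_T(u)\leq5$, at most two
neighbors of $u$ in $T$ are support vertices. It follows that each low
neighbor $u$ of a support vertex $w$ accounts for at most two neighbors of
$w$ in $J$, namely $u$ itself and one other neighbor of $u$. All neighbors
of $w$ in $J$ arise in this way, so $\Delta(J)\leq4$.

Suppose that $J$ contains a clique $Q$ on five vertices. Each vertex of
$Q$ has degree $4$ in $J$, so it has two low neighbors in $T$, both of
which are support vertices and belong to $Q$. Thus $Q$ induces a $5$-cycle
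in $T$. Two support vertices that are adjacent in $T$ have the same two
big neighbors. Hence some big vertex $a$ forms a face with every edge of
this cycle. Then $d_T(a)=5$, which is absurd.

Brooks' theorem~\cite{b41} states in particular that a graph of maximum
degree at most $4$ with no $K_5$ is $4$-colorable. We apply it to $J$. If
$v$ is light and $N[v]$ contains a support vertex, then $v$ is low. Any
two support vertices of $N[v]$ are therefore adjacent in $J$, so every
color class is scattered.
\end{proof}

\begin{lemma}\label{lem:count}
If $G$ has $h$ heavy vertices, then there are at most $56h$ support
vertices.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:support}, we may apply Lemma~\ref{lem:global} with $r=8$
to each nonempty set given by Lemma~\ref{lem:brooks}. Each of these sets
has at most $14h$ vertices.
\end{proof}

\section{Discharging rules}\label{sec:dis}

Every vertex $v$ starts with weight $d_T(v)$, and a common pot starts
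empty. For a big vertex $x$, let $\theta(x)=\frac34$ if $x$ is heavy, and
$\theta(x)=\frac12$ otherwise. All adjacencies in this section are those
of $T$.
\begin{itemize}
\item Rule $R_1$: a big vertex $x$ sends $\theta(x)$ to each low neighbor.
\item Rule $R_2$: for every face $xyw$ in which $x$ is big, $y$ is not low
and $w$ is low, $x$ sends $\theta(x)/2$ to $w$. If $y$ is also big, the
rule applies to $y$ as well.
\item Rule $R_g$: every heavy vertex puts $42$ into the pot, and every
support vertex takes $\frac34$ from it.
\end{itemize}
By Lemma~\ref{lem:count}, the pot ends with weight at least
$42h-\frac34\cdot56h=0$.

\begin{lemma}\label{lem:six}
Every vertex ends with weight at least $6$.
\end{lemma}

\begin{proof}
An edge lies on two faces, so a big vertex $x$ sends at most
$\theta(x)d_T(x)$ in total by $R_1$ and $R_2$. Let $w$ be a vertex. We use
Lemma~\ref{lem:twobig} in the first three cases.
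\begin{enumerate}
\item $d_T(w)=3$. We show that $w$ receives at least $3$.
\begin{enumerate}
\item \emph{All three neighbors are big.} Each of them sends at least
$\frac12$ by $R_1$ and at least $2\cdot\frac14$ by $R_2$.
\item \emph{Exactly two neighbors $a,b$ are big.} They are heavy. Together
they send $\frac32$ by $R_1$, and $\frac34$ by $R_2$ through the face
$wab$. If the third neighbor is not low, they send another $\frac34$ by
$R_2$ through the other two faces. If it is low, then $w$ is a support
vertex and takes $\frac34$ from the pot.
\end{enumerate}
\item $d_T(w)=4$. We show that $w$ receives at least $2$.
\begin{enumerate}
\item \emph{At least three neighbors are big.} They send at least
$\frac32$ by $R_1$. Two of them are consecutive around $w$, and these send
at least $\frac12$ by $R_2$.
\item \emph{Exactly two neighbors are big.} They are heavy and send
$\frac32$ by $R_1$. If they are consecutive around $w$, or if they are not
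consecutive and one of the other two neighbors is not low, they send at
least $\frac34$ by $R_2$. In the remaining case, $w$ is a support vertex
and takes $\frac34$ from the pot.
\end{enumerate}
\item $d_T(w)=5$. At least two big neighbors each send at least $\frac12$
by $R_1$.
\item $6\leq d_T(w)\leq11$. The weight of $w$ does not change.
\item \emph{$w$ is big but not heavy.} It keeps at least $d_T(w)/2\geq6$.
\item \emph{$w$ is heavy.} It keeps at least
$d_T(w)/4-42\geq192/4-42=6$.\qedhere
\end{enumerate}
\end{proof}

The total weight is unchanged, so $T$ has average degree at least $6$.
This contradicts Euler's formula. Hence, for $k\geq218$, every planar
graph of maximum degree at most $k$ has a good labeling. Taking
$k=\Delta(G)$ proves Theorem~\ref{thm:planar}.

\section{Other sparse graphs}\label{sec:other}

\subsection{Graphs with no $K_{3,t}$ minor}

We replace the discharging by a count based on the following facts. The
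first is due to Mader~\cite{m68}, and the second to Havet, van den Heuvel,
McDiarmid and Reed~\cite[Section~2]{hhmr}.

\begin{lemma}[\cite{m68,hhmr}]\label{lem:nice}
For every $t$ there is a positive integer $\gamma$ such that every
$K_{3,t}$-minor-free graph $G$ has average degree at most $\gamma$ and has
the following property. For every $B\subseteq V(G)$, at most $\gamma|B|$
vertices outside $B$ have three or more neighbors in $B$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Set
\[
\ell=2\gamma(\gamma+1),\qquad\lambda=2\ell,\qquad
r=(\ell+1)(2\ell+1),\qquad\Delta_t=8\gamma r(r+1).
\]
Let $k\geq\Delta_t$, and let $G$ be as in Section~\ref{sec:conf}, where
$\mathcal G$ is the class of $K_{3,t}$-minor-free graphs. Let $n=|V(G)|$.
It suffices to reach a contradiction.

At most $\gamma n/\ell$ vertices have degree greater than $\ell$. Let $W$
be the set of vertices of degree at most $\ell$ that have at most two
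neighbors of degree greater than $\ell$. By Lemma~\ref{lem:nice}, we have
$|W|\geq n-(1+\gamma)\gamma n/\ell=n/2$. Every $w\in W$ is light and
removable, satisfies $|R(w)|\leq r$, and has at most two neighbors that
are not light.

Suppose that some $w\in W$ has at most one neighbor of degree greater than
$k/2$. Take a sound labeling of $V(G)\setminus\{w\}$. Among the neighbors
of $w$ that are not light, let $a$ be one of largest degree and $b$ the
other one. We ignore any condition on $a$ or $b$ if that vertex does not
exist. Choose a color $\alpha$ that is free at $a$. Since $d(b)\leq k/2$,
more than $k/2>2r+1$ colors are free at $b$. So there is a color
$\beta\neq\alpha$ that is free at $b$ and lies in no label of $R(w)$.
Setting $S(w)=\{\alpha,\beta\}$ gives a good labeling of $G$, a
contradiction.

Thus every vertex of $W$ has exactly two neighbors that are not light, and
both have degree greater than $k/2$. There are at most $2\gamma n/k$
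vertices of such degree. Choosing vertices of $W$ greedily, and discarding
$R(w)$ whenever $w$ is chosen, we find a scattered set $U\subseteq W$ with
$|U|\geq n/(2(r+1))$. However, Lemma~\ref{lem:global} gives
$|U|<4\gamma rn/k\leq n/(2(r+1))$.
\end{proof}

\subsection{Graphs of bounded maximum average degree}

For the upper bound, we combine random sets of entering colors, as in the
proof of Theorem~\ref{thm:guiduli}, with the idea behind
Lemma~\ref{lem:global}. Each vertex of nearly maximum degree is assigned
some neighbors that absorb its leftover colors. We use the Local
Lemma~\cite{as} in the following form: if each of finitely many events has
probability at most $p$ and is mutually independent of all but at most $D$
of the others, and if $ep(D+1)\leq1$, then with positive probability none
of them occurs.

\begin{proof}[Proof of Theorem~\ref{thm:mad}(a)]
Write $\Delta=\Delta(G)$. By Theorem~\ref{thm:guiduli}, we may assume that
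$\Delta\geq(100m)^2$. Set
\[
c=100+\lceil16\ln(11m)\rceil,\qquad\eta=\frac1{4m},\qquad P=\Delta+c+1.
\]
Then $c\leq\eta\Delta\leq P/8$ and $P\leq2\Delta$. We color $G$ with $P$
colors.

Order the vertices so that each has at most $m$ earlier neighbors. Call a
vertex \emph{full} if its degree exceeds $(1-\eta)\Delta$. For any set $X$
of full vertices, at least
$|X|((1-\eta)\Delta-m)/m\geq|X|\lceil\eta\Delta\rceil$ vertices are later
neighbors of a member of $X$. By Hall's theorem, each full vertex can
\emph{own} $\lceil\eta\Delta\rceil$ of its later neighbors, in such a way
that no vertex has two owners. For every vertex $v$, let $N'(v)$ be the
set of neighbors that $v$ does not own. Then $|N'(v)|\leq(1-\eta)\Delta$.

\begin{claim}\label{cl:random}
There are sets $A(v)$ of at most $c$ colors such that, for every vertex
$v$ and every nonempty $X\subseteq N'(v)$, the set
$\bigcup_{u\in X}A(u)\setminus A(v)$ has more than $|X|$ elements.
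\end{claim}

\begin{proof}
Let each vertex $v$ draw $c$ colors uniformly and independently, with
repetition, and let $A(v)$ be the set of colors drawn. Condition on
$A(v)$. If the claim fails at $v$ for a set $X$ of size $s$, then all $cs$
draws of $X$ lie in $Y\cup A(v)$ for some set $Y$ of $s$ colors. For a
given $s\leq(1-\eta)\Delta$, this has probability at most
\[
p_s=\binom Ps^2x^{cs},\qquad\text{where }x=\frac{s+c}P.
\]
We show that $p_s\leq P^{-4}$.

Assume first that $x\leq\frac23$. We have $P/s\leq(c+1)/x$. Hence
$\binom Ps\leq(e(c+1)/x)^s$ and $P\leq(2(c+1)/x)^s$. As $c\geq100$,
\[
P^4p_s\leq\bigl(16e^2(c+1)^6x^{c-6}\bigr)^s\leq1.
\]

Assume now that $x>\frac23$, so that $s\geq P/2$. Put $y=1-x$. Then
$yP\geq\eta\Delta\geq c$ and $y\geq1/(8m)$. Thus
$P-s=yP+c\leq2yP\leq P$, and
$\binom Ps\leq(e/(2y))^{2yP}\leq(11m)^{2yP}$. Therefore
\[
p_s\leq\exp\bigl(yP(4\ln(11m)-c/2)\bigr)\leq e^{-50yP}\leq P^{-4},
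\]
where the last step uses $yP\geq P/(8m)\geq12\sqrt P$.

So the claim fails at $v$ with probability at most $P^{-3}$. This event
depends only on the draws in $N[v]$, so it is mutually independent of all
but at most $\Delta^2$ of the other events. The Local Lemma applies.
\end{proof}

We now treat the vertices in order, coloring the incidences that leave
each of them. When $v$ is reached, its owner, if it has one, has already
been treated. Let $S(v)$ consist of $A(v)$ and the color of the incidence
from that owner to $v$. By Claim~\ref{cl:random} and Hall's theorem, the
incidences $(v,u)$ with $u\in N'(v)$ can be given distinct colors, each
taken from $A(u)\setminus S(v)$. As $P-|S(v)|\geq\Delta$, the other
incidences leaving $v$ can be given further distinct colors outside
$S(v)$. In the end, every incidence entering a vertex $u$ has its color in
$S(u)$. We have thus built an incidence coloring.
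\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mad}(b)]
The construction uses a standard example for the set cover problem. Let
$m=2^{r-1}$ and $n=2m-1$, and let $\Delta\geq2rm^2$ be a multiple of $m$.
Take the $n$ nonzero vectors of $\mathbb F_2^r$ as vertices, called
\emph{parents}. For each nonzero $a\in\mathbb F_2^r$, add $\Delta/m$
\emph{children of type $a$}, each adjacent to the $m$ parents $x$ with
$a\cdot x=1$. Attach $\Delta-m$ leaves to each child. All parents and
children have degree $\Delta$. The graph is $m$-degenerate, so its maximum
average degree is less than $2m=2^r$.

Suppose that it has an incidence coloring with $\Delta+p$ colors, where
$0\leq p\leq r/2$. Exactly $p$ colors do not leave a given parent, so at
least $\Delta-np$ colors leave every parent. Consider one of these colors.
No nonzero vector is orthogonal to the types of all the children that it
enters. These types therefore span $\mathbb F_2^r$, and the color enters
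at least $r$ children. On the other hand, at most $p$ colors enter any one
child. Hence
\[
r(\Delta-np)\leq p\,\frac{n\Delta}m\leq r\Delta-\frac{r\Delta}{2m}.
\]
This gives $\Delta\leq2mnp<2rm^2$, a contradiction.
\end{proof}

\section{Conclusion}

The Incidence Coloring Conjecture holds for planar graphs with
$\Delta\geq218$, and for graphs of large enough maximum degree on any
fixed surface. Our proof does not cover planar graphs with
$4\leq\Delta\leq217$. Finer discharging rules should lower the threshold,
but the smallest values of $\Delta$ probably need a different idea, since
our reductions rely on a supply of unused colors.

Theorem~\ref{thm:minor} does not extend to all proper minor-closed
classes. For $r=4$, the graphs of Theorem~\ref{thm:mad}(b) become forests
when their $15$ parents are deleted, and yet they need $\Delta+3$ colors.
They have maximum average degree less than $16$. It would be interesting
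to find the supremum of the numbers $m$ for which $\Delta+2$ colors suffice
whenever $\mad(G)<m$ and $\Delta$ is large.

\end{document}
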